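\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\newcommand{\GF}{\mathrm{GF}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Nm}{\mathrm{N}}
\newcommand{\dist}{\mathrm{d}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sC}{\mathsf{C}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}

\title[The largest diameter of a commuting graph]{The largest diameter of a commuting graph grows as the square root of the order of the group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the largest diameter of a connected commuting graph of a group of order at most $n$ has order of magnitude $\sqrt n$, and that special $p$-groups attain this for every prime $p$. We also bound the diameter by a constant multiple of the order of the centre, which is again best possible.
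\end{abstract}
\maketitle

\section{Introduction}

Let $G$ be a finite non-abelian group. Its \emph{commuting graph} $\Gamma(G)$ is formed on the set $G\setminus Z(G)$ by joining each pair of distinct commuting elements. Iranmanesh and Jafarzadeh \cite{IJ} conjectured that connected commuting graphs have bounded diameter. After probabilistic evidence against this had been found by Hegarty and Zhelezov \cite{HZ}, it was refuted by Giudici and Parker \cite{GP}. For each $m\ge4$ they define a special $2$-group $H_m$ of order $2^{2m-2}$, and they show that $\Gamma(H_m)$ is connected with diameter at least about $\log_2m$. Cutolo \cite{C} later proved that the diameter is exactly $m-1=\frac12\log_2|H_m|$. According to \cite{LM}, Carleton's dissertation contains families of $p$-groups with unbounded diameter for every prime $p$. We know of no earlier family in which the diameter is shown to grow faster than the logarithm of the order.

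In the other direction, suppose that $\Gamma(G)$ is connected. If $Z(G)=1$, then the diameter is at most $8$ for soluble groups by Parker \cite{P}, and at most $10$ in general by Morgan and Parker \cite{MP}. Beike et al.\ \cite{B} weakened the hypothesis to $Z(G)\cap G'=1$.

In this article we determine, up to a constant factor, how large the diameter can be in terms of $|G|$ and in terms of $|Z(G)|$. Our first theorem replaces the logarithm above by a square root.

\begin{theorem}\label{lower}
For every prime $p$ there is a constant $c_p>0$ with the following property. For all sufficiently large $n$, there is a special $p$-group of order at most $n$ whose commuting graph is connected and has diameter at least $c_p\sqrt n$.
\end{theorem}

The second shows that no family of finite groups does better.

\begin{theorem}\label{upper}
There is an absolute constant $C$ such that, if $G$ is a finite non-abelian group and $\Gamma(G)$ is connected of diameter $D$, then
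$$D\le C\,|Z(G)\cap G'|\qquad\text{and}\qquad D\le\sqrt{C|G|}.$$
If $G/Z(G)$ has non-trivial centre, in particular if $G$ is nilpotent, then these inequalities hold with $C=15$.
\end{theorem}

Thus the smallest group with a connected commuting graph of diameter at least $d$ has order $\Theta(d^2)$, whereas the groups $H_m$ require order $4^d$. The first inequality of Theorem~\ref{upper} is also sharp up to the value of $C$. Indeed $D<|G:Z(G)|$ always holds, so the groups of Theorem~\ref{lower} satisfy $|Z(G)|\le\sqrt n/c_p\le D/c_p^2$.

The proofs of Theorem~\ref{lower} and of the last sentence of Theorem~\ref{upper} are elementary. The general case of Theorem~\ref{upper} uses the classification of the finite simple groups, both directly and through \cite{MP}. The bound in \cite{MP} also applies to each component of a disconnected commuting graph, and we have not decided whether ours does.

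\begin{question}
Is there an absolute constant $C$ such that, for all finite groups $G$, every connected component of $\Gamma(G)$ has diameter at most $C|Z(G)|$?
\end{question}

\section{The construction}

Fix a prime $p$. In this section vector spaces are finite and, unless we say otherwise, defined over $\GF(p)$. A \emph{point} is a $1$-dimensional subspace, and we often name a point by a vector which spans it. For an alternating bilinear map $f:V\times V\to W$, let $\Gamma(f)$ be the graph on the points of $V$ in which distinct points $u$ and $v$ are adjacent when $f(u,v)=0$. We pass from bilinear maps to groups in the same way as \cite{GP}.

\begin{lemma}\label{group}
If $\Gamma(f)$ is connected of diameter $d\ge3$, then there is a special $p$-group of order at most $|V||W|$ whose commuting graph is connected of diameter $d$.
\end{lemma}

\begin{proof}
We may assume that the values of $f$ span $W$. Take an ordered basis $(v_i)$ of $V$, and define a bilinear map $g$ by $g(v_i,v_j)=f(v_i,v_j)$ for $i<j$ and $g(v_i,v_j)=0$ otherwise. Let $G=V\times W$ with multiplication
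$$(v,w)(v',w')=(v+v',\,w+w'+g(v,v')).$$
The commutator of $(v,w)$ and $(v',w')$ is $(0,f(v,v'))$. As $d\ge3$, no point is adjacent to all the others, and so $Z(G)=0\times W=G'$. Both this subgroup and its quotient are elementary abelian, so $G$ is special. Finally, $\Gamma(G)$ is obtained from $\Gamma(f)$ by expanding each vertex into a clique, and this preserves connectedness and the diameter.
\end{proof}

The next lemma allows us to work with a disconnected graph and to connect it afterwards. Its cost depends only on $h$, and not on $|V|$.

\begin{lemma}\label{connect}
Let $V_1$ be a subspace of index $h$ in $V$, and let $H$ be a union of cosets of $V_1$ which contains $V_1$ and is closed under scalar multiplication. Assume that every component of $\Gamma(f)$ has a point in $H$, and that some point is at distance $d\ge1$ from the set of points in $H$. Then there are a space $K$ with $|K|\le h^h$ and an alternating map $\hat f$ on $V\oplus K$, with values in $W\oplus K$, such that $\Gamma(\hat f)$ is connected of diameter at least $d$.
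\end{lemma}

\begin{proof}
For each coset $u+V_1$ contained in $H$, choose a linear map $V\to\GF(h)$ with kernel $V_1+\langle u\rangle$. These are the coordinates of a linear map $\psi:V\to K$, where the commutative ring $K$ is a direct product of at most $h$ copies of $\GF(h)$. The element $\psi(v)$ is a unit if and only if $v\notin H$. Set
$$\hat f\big((v,a),(v',a')\big)=\big(f(v,v'),\ \psi(v')a-\psi(v)a'\big).$$

The points of $0\oplus K$ form a clique. If $0\ne v\in H$, then $\psi(v)a'=0$ for some $a'\ne0$, and every point $(v,a)$ is adjacent to $(0,a')$. If $v\notin H$ and $a\in K$, write $a=\psi(v)b$ and take a path $v=v_0,\dots,v_j$ in $\Gamma(f)$ with $v_j\in H$. Then the points $(v_i,\psi(v_i)b)$ form a path from $(v,a)$ to a point of the previous kind. Hence $\Gamma(\hat f)$ is connected.

Now let $v_0$ be at distance $d$ from $H$, and let $(v_0,0),(v_1,a_1),\dots$ be a path which ends in $0\oplus K$. Let $j$ be minimal with $v_j\in H$. If $v_j=0$, then $\psi(v_{j-1})a_j=0$ and so $a_j=0$, which is absurd. Therefore $v_0,\dots,v_j$ span points of $V$, and consecutive ones are equal or adjacent. It follows that $j\ge d$.
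\end{proof}

We next describe the graph which our bilinear map will imitate. It consists of a few cycles, with trees attached along them, together with some separate paths. Certain vertices are marked. The trees test runs in a shift register sequence, by means of the familiar device of walking forward, altering a symbol and walking back to look for the change. As a result, only boundedly many of the attached trees contain a marked vertex.

Let $q=p^{24}$ and let $m>1$ satisfy $m\equiv1\pmod{q-1}$. Put $k=\GF(q)$ and $E=\GF(q^m)$, and write $\Tr$ and $\Nm$ for the trace and the norm from $E$ to $k$. Let $\theta$ generate the group of elements of norm $1$, and define
$$\tau_i(\xi)=\Tr(\theta^i\xi)\qquad(i\in\mathbb Z,\ \xi\in E).$$
The order of $\theta$ exceeds $q^{m-1}$, so $E=k(\theta)$. Hence any $m$ consecutive $\tau_i$ form a basis for the space of $k$-linear maps $E\to k$. We may therefore choose $\delta\in E$ with
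\begin{equation}\label{delta}
\tau_i(\delta)=0\ \text{ for }3-m\le i\le0\qquad\text{and}\qquad\tau_{2-m}(\delta)\notin\{0,1\}.
\end{equation}
For the same reason,
$$L=\{\xi\in E\mid\tau_{-1}(\xi)=0,\ \tau_0(\xi)=\dots=\tau_{m-4}(\xi)=1,\ \tau_{m-3}(\xi)=0\}$$
is a coset of a $1$-dimensional $k$-subspace. Fix $\eta\in L$.

The graph $\Lambda$ has vertex set $\{\sA,\sB,\sC\}\times E$. Its edges are given by the five \emph{rules} in the table below. The rule $(I,J,\alpha,\beta,\gamma,\epsilon)$ joins $(I,\xi)$ to $(J,\alpha\xi+\beta)$ whenever $\Tr(\gamma\xi)=\epsilon$.
$$\begin{array}{c|cccccc}
&I&J&\alpha&\beta&\gamma&\epsilon\\ \hline
1&\sA&\sA&\theta&0&0&0\\
2&\sB&\sB&\theta&0&1&1\\
3&\sC&\sC&\theta&0&1&1\\
4&\sB&\sA&1&-\eta&\theta^{-1}&0\\
5&\sB&\sC&1&\delta&1&0
\end{array}$$
Rule 1 gives a harmless loop at $(\sA,0)$. We say that $(\sB,\xi)$ is \emph{marked} if $\tau_{-1}(\xi)\notin\{0,1\}$, and that $(\sC,\xi)$ is \emph{marked} if $\tau_{-1}(\xi)\notin\{0,1\}$ or $\tau_0(\xi)\notin\{0,1\}$. No other vertices are marked.

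\begin{lemma}\label{machine}
Every component of $\Lambda$ contains a marked vertex, and some vertex of $\Lambda$ is at distance greater than $q^{m-2}/2$ from every marked vertex.
\end{lemma}

\begin{proof}
Consider the directed graph on $E$ with an arc $\xi\to\theta\xi$ whenever $\tau_0(\xi)=1$. It has no directed cycle, for if $\tau_i(\xi)=1$ for all $i$, then $\tau_i((\theta-1)\xi)=0$ for all $i$ and so $\xi=0$, a contradiction. It is therefore a disjoint union of directed paths, which we call \emph{runs}. The sequence $\xi,\theta\xi,\dots,\theta^j\xi$ is a run, of length $j\ge0$, precisely when
$$\tau_{-1}(\xi)\ne1,\qquad\tau_0(\xi)=\dots=\tau_{j-1}(\xi)=1,\qquad\tau_j(\xi)\ne1.$$
Within a run, $\tau_{-1}$ differs from $1$ only at the first vertex and $\tau_0$ differs from $1$ only at the last.

Rules 2 and 3 produce a $\sB$-copy and a $\sC$-copy of each run. Since $\tau_0(\delta)=0$, Rule 5 matches the $\sB$-runs whose last vertex has $\tau_0=0$ with the $\sC$-runs having the same property, by joining their last vertices. Call the components of the subgraph on $\{\sB,\sC\}\times E$ \emph{branches}. A branch with no $\sB$-run is a $\sC$-run whose last vertex is marked. Any other branch has exactly one $\sB$-run, starting at $(\sB,\xi)$ say. If $\tau_{-1}(\xi)\ne0$, then $(\sB,\xi)$ is marked and no edge leaves the branch. If $\tau_{-1}(\xi)=0$, then exactly one edge leaves the branch, and it goes to $(\sA,\xi-\eta)$. We then say that the branch is \emph{attached}.

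Consider an attached branch whose $\sB$-run starts at $\xi$ and has length $j$. This run has no marked vertex. The branch has a $\sC$-run if and only if $\tau_j(\xi)=0$. In that case the $\sC$-run ends at $\theta^j\xi'$, where $\xi'=\xi+\theta^{-j}\delta$, and we have
$$\tau_i(\xi')=\tau_i(\xi)+\tau_{i-j}(\delta).$$
If $j\le m-4$, then \eqref{delta} gives $\tau_i(\xi')=\tau_i(\xi)$ for $-1\le i\le j$. So the $\sC$-run, if there is one, starts at $\xi'$ and has no marked vertex. If instead $\xi\in L$, then $j=m-3$ and $\tau_j(\xi)=0$. Now $\tau_i(\xi')=\tau_i(\xi)$ for $0\le i\le j$, while $\tau_{-1}(\xi')=\tau_{2-m}(\delta)\notin\{0,1\}$. So the $\sC$-run starts at the marked vertex $(\sC,\xi')$.

The components of the subgraph $\Lambda_\sA$ on $\{\sA\}\times E$ correspond to the fibres of $\Nm$. We have $L-\eta=k\zeta$ for some $\zeta\ne0$, and $\Nm(\mu\zeta)=\mu^m\Nm(\zeta)=\mu\Nm(\zeta)$ for $\mu\in k$. Hence $L-\eta$ meets every fibre. Thus each component of $\Lambda_\sA$ is joined to a marked vertex, and the first assertion follows.

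An attached branch with a marked vertex has $j\ge m-3$. This prescribes $\tau_{-1}(\xi),\dots,\tau_{m-4}(\xi)$, so there are at most $q^2$ such branches. Suppose that every vertex of $\Lambda$ is within distance $t$ of a marked vertex. A path cannot enter a branch and leave it again. So every vertex of $\Lambda_\sA$ is within distance $t-1$, in $\Lambda_\sA$, of a vertex to which one of these branches is attached. As $\Lambda_\sA$ has valency at most $2$, we obtain $q^m\le q^2(2t-1)$, and so $t>q^{m-2}/2$.
\end{proof}

We now build the bilinear map. As in Mekler's construction \cite{Me}, commutation will be controlled by a graph without triangles or quadrilaterals. Start with three vertices $\sA,\sB,\sC$. For each rule $\rho=(I,J,\alpha_\rho,\beta_\rho,\gamma_\rho,\epsilon_\rho)$, add a path
$$I=\rho_0,\ \rho_1,\ \dots,\ \rho_5,\ \rho_6=J$$
with five new vertices; this is a hexagon if $I=J$. The resulting graph $\Delta$ has $28$ vertices and girth $6$, and it does not depend on $m$. Let $S$ be the space with a basis $(e_v)$ indexed by the vertices of $\Delta$, and write $s_v$ for the coordinates of $s\in S$. Let $S(v)$ be the subspace spanned by $e_v$ and the $e_u$ with $u$ adjacent to $v$. We call $s\in S$ \emph{regular} if it is non-zero and lies in some $S(v)$.

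For each of the $23$ vertices $v$ not of the form $\rho_4$ we choose $a_v\in E^\times$ so that
\begin{itemize}
\item $a_{\rho_5}^{1-q}=\alpha_\rho^{\,q}$ for each rule $\rho$;
\item the remaining $a_v$ lie in $k$; and
\item the $a_v$ are linearly independent over $\GF(p)$.
\end{itemize}
Since $\alpha_\rho$ has norm $1$, the first two conditions confine each $a_v$ to a coset of $k^\times$. Such a coset has more than $p^{22}$ elements, so the $a_v$ can be chosen one at a time. Let $Y$ be their span over $\GF(p)$. As $|Y|<q$, we may choose $b\in E$ with $\Nm(b)\notin\Nm(Y)$; in particular $b\ne0$. For $s\in S$ and $x\in E$, put
$$a(s)=\sum_va_vs_v,\qquad c(s)=\sum_\rho s_{\rho_4},\qquad\phi_s(x)=a(s)x+c(s)bx^q,$$
where the first sum is over the same $23$ vertices.

\begin{lemma}\label{bij}
If $s$ is regular, then $\phi_s:E\to E$ is a bijection.
\end{lemma}

\begin{proof}
The support of $s$ contains at most one vertex of the form $\rho_4$. So if $c(s)=0$, then $a(s)\ne0$ and the result is clear. Suppose that $c(s)\ne0$ and $\phi_s(x)=0$ with $x\ne0$. Then $bx^{q-1}=-a(s)/c(s)\in Y$, and taking norms contradicts the choice of $b$. Thus the additive map $\phi_s$ is injective.
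\end{proof}

Let $V=E\oplus S$. For each rule $\rho$, define a linear map $g_\rho:V\to k$ by
$$g_\rho(x,s)=\Tr(\gamma_\rho x)-\epsilon_\rho(a_{\rho_1}s_{\rho_1}+a_{\rho_3}s_{\rho_3}).$$
The alternating map $f:V\times V\to W$ is defined by giving $f((x,s),(y,t))$ the following coordinates:
\begin{enumerate}
\item[(a)] $\phi_t(x)-\phi_s(y)+\sum_\rho\beta_\rho a_{\rho_5}a_{\rho_6}(s_{\rho_5}t_{\rho_6}-s_{\rho_6}t_{\rho_5})\in E$;
\item[(b)] $t_{\rho_2}g_\rho(x,s)-s_{\rho_2}g_\rho(y,t)\in k$, one for each rule $\rho$;
\item[(c)] $s_ut_v-s_vt_u\in\GF(p)$, one for each pair of distinct non-adjacent vertices $u,v$ of $\Delta$.
\end{enumerate}
Here $W$ is the direct sum of the spaces listed. Notice that $|V||W|/q^{2m}$ depends only on $p$.

A point $(x,s)$ is \emph{regular} if $s$ is regular. The \emph{nodes} are the points $(x,e_v)$, and the remaining regular points are called \emph{satellites}. We label the nodes by setting
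$$[\rho_4,\xi]=(b\xi^q,e_{\rho_4})\qquad\text{and}\qquad[v,\xi]=(a_v\xi,e_v)\ \text{ for the other vertices }v,$$
where $\xi\in E$. The next two lemmas show that the nodes reproduce $\Lambda$ and that the satellites provide no short cuts.

\begin{lemma}\label{nodes}
The edges of $\Gamma(f)$ between nodes are exactly the following, where $\rho$ is a rule and $\xi\in E$:
\begin{gather*}
[\rho_0,\xi]\sim[\rho_1,\xi],\qquad[\rho_3,\xi]\sim[\rho_4,\xi]\sim[\rho_5,\alpha_\rho\xi]\sim[\rho_6,\alpha_\rho\xi+\beta_\rho],\\
[\rho_1,\xi]\sim[\rho_2,\xi]\sim[\rho_3,\xi]\quad\text{provided that }\Tr(\gamma_\rho\xi)=\epsilon_\rho.
\end{gather*}
\end{lemma}

\begin{proof}
Distinct nodes over the same vertex of $\Delta$ are non-adjacent by (a) and Lemma~\ref{bij}. By (c), it remains to evaluate $f$ at the pairs $([\rho_i,\xi],[\rho_{i+1},\xi'])$. Write $a_i$ for $a_{\rho_i}$. Using $a_3^q=a_3$ and $a_5=a_5^q\alpha_\rho^q$, we find that coordinate (a) is
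$$\begin{cases}
a_ia_{i+1}(\xi-\xi')&i=0,1,2\\
ba_3(\xi-\xi')^q&i=3\\
ba_5^q(\alpha_\rho\xi-\xi')^q&i=4\\
a_5a_6(\xi+\beta_\rho-\xi')&i=5.
\end{cases}$$
The coordinates (b) vanish, except possibly for the one belonging to $\rho$ when $i\in\{1,2\}$. Since $g_\rho([\rho_j,\xi])=a_j(\Tr(\gamma_\rho\xi)-\epsilon_\rho)$ for $j\in\{1,3\}$, that coordinate gives the stated proviso.
\end{proof}

\begin{lemma}\label{satellites}
The following hold in $\Gamma(f)$.
\begin{enumerate}
\item[(i)] Every neighbour of a regular point is regular.
\item[(ii)] If a satellite is not isolated, then its neighbours form a clique which contains a node.
\item[(iii)] Let $s$ be regular and not a multiple of any $e_v$. The set of $x\in E$ for which $(x,s)$ is not isolated is either empty or a coset of a subspace of index at most $q^5$ in $E$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $z=(x,s)$ be regular and put $z^\perp=\{z'\in V\mid f(z,z')=0\}$. By (a) and Lemma~\ref{bij}, the projection from $z^\perp$ to $S$ is injective. Hence, if $(y,t)$ is a neighbour of $z$, then $s$ and $t$ are linearly independent. Sort the vertices $u$ with $(s_u,t_u)\ne(0,0)$ into classes according to the subspace of $\GF(p)^2$ spanned by $(s_u,t_u)$. There are at least two classes, and by (c) vertices in different classes are adjacent. As $\Delta$ has no triangles or quadrilaterals, there are exactly two classes and one of them is a singleton $\{v\}$. Some non-zero combination of $s$ and $t$ vanishes on the other class, and so
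\begin{equation}\label{plane}
e_v\in\langle s,t\rangle\le S(v).
\end{equation}
This proves (i).

Assume now that $z$ is a satellite, so that the support of $s$ has at least two vertices. If $s\in S(u)\cap S(v)$ with $u\ne v$, then the girth of $\Delta$ forces this support to be $\{u,v\}$, and hence $\langle s,e_u\rangle=\langle s,e_v\rangle$. Thus the $2$-space $\langle s,e_v\rangle$ is the same for every $v$ with $s\in S(v)$. Fix such a $v$. By \eqref{plane}, $z^\perp$ projects injectively into $\langle s,e_v\rangle$. So if $z$ is not isolated, then $z^\perp$ is a $2$-space on which $f$ vanishes, and it contains a vector $(y,e_v)$. This is (ii).

We have also seen that $z$ is not isolated if and only if $f((x,s),(y,e_v))=0$ for some $y$. Here the coordinates (c) vanish because $s\in S(v)$. Coordinate (a) determines $y$ as an affine function of $x$. The coordinates (b) then impose five affine equations on $x$, each with values in $k$, and (iii) follows.
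\end{proof}

\begin{proof}[Proof of Theorem~\ref{lower}]
Let $H\subseteq V$ consist of the vectors $(x,s)$ with $s$ not regular, together with the vectors which span
\begin{itemize}
\item an isolated satellite;
\item a node $[\rho_2,\xi]$ with $\Tr(\gamma_\rho\xi)\ne\epsilon_\rho$; or
\item a node $[I,\xi]$ such that $(I,\xi)$ is a marked vertex of $\Lambda$.
\end{itemize}
This set is closed under scalar multiplication. We check the other hypotheses of Lemma~\ref{connect}.

For each $s\in S$, the set $\{x\in E\mid(x,s)\in H\}$ is a union of cosets of a subspace $E_s$ of index at most $q^5$ in $E$. Indeed, if $s$ is not regular, then the set is $E$. If $s$ is a non-zero multiple of some $e_v$, then membership is decided by the values of at most two linear maps $E\to k$. In the remaining case Lemma~\ref{satellites}(iii) applies. Hence $H$ is a union of cosets of $V_1=\big(\bigcap_{s\in S}E_s\big)\oplus0$, and $V_1\subseteq H$. The index of $V_1$ in $V$ is at most $|S|q^{5|S|}$, which does not depend on $m$.

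Identify $[I,\xi]$ with $(I,\xi)$ for $I\in\{\sA,\sB,\sC\}$. By Lemma~\ref{nodes}, the subgraph on the nodes is obtained from $\Lambda$ by subdividing the edges and adding some pendant paths and some isolated vertices. The added isolated vertices are the nodes $[\rho_2,\xi]$ in $H$. So, by Lemma~\ref{machine}, every node is connected to a point of $H$. By Lemma~\ref{satellites}(ii) the same is true of every satellite, and all other points lie in $H$.

Let $z$ be a node at distance greater than $q^{m-2}/2$ in $\Lambda$ from every marked vertex, and take a shortest path in $\Gamma(f)$ from $z$ to $H$. All of its points are regular by Lemma~\ref{satellites}(i). Its last point is not a satellite, since the satellites in $H$ are isolated. No interior point is a satellite, by Lemma~\ref{satellites}(ii) and minimality. So the path consists of nodes. It therefore ends at a marked vertex, and its length exceeds $q^{m-2}/2$.

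Lemmas~\ref{connect} and \ref{group} now give a special $p$-group of order at most $\kappa q^{2m}$, where $\kappa$ depends only on $p$, whose commuting graph is connected of diameter greater than $q^{m-2}/2$. Given a sufficiently large $n$, take the largest $m\equiv1\pmod{q-1}$ with $\kappa q^{2m}\le n$. Then $n<\kappa q^{2(m+q-1)}$, and the theorem holds with $c_p=1/(2q^{q+1}\sqrt\kappa)$.
\end{proof}

\section{The upper bound}

Throughout this section $G$ is a finite non-abelian group and $\Gamma(G)$ is connected of diameter $D$. We put $Z=Z(G)$ and $Z_0=Z\cap G'$, and use bars for images in $\overline G=G/Z$. Let $\Gamma^*$ be the graph on the non-trivial elements of $\overline G$ in which distinct vertices $\overline x$ and $\overline y$ are adjacent when $x$ and $y$ commute in $G$. It is connected of diameter $D$, and so
\begin{equation}\label{trivial}
D<|G:Z|.
\end{equation}
For $x,y\in G\setminus Z$ we write $\dist(x,y)$ for the distance between $\overline x$ and $\overline y$ in $\Gamma^*$, and $\dist(x,X)$ for the least distance from $x$ to a member of a set $X$. The following count is the source of the linear bound.

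\begin{lemma}\label{count}
Let $H\le G$ and $z\in H\setminus Z$ with $[z,H]\le Z$. Let $X$ be a non-empty subset of $G\setminus Z$ such that $H$ normalizes $XZ$. Then, on $H\setminus Z$, the function $\dist(\,\cdot\,,X)$ takes at most $6|H\cap Z_0|$ values $i$ with $|i-\dist(z,X)|\ge4$.
\end{lemma}

\begin{proof}
The map $h\mapsto[z,h]$ is a homomorphism from $H$ to $Z$, so $H'\le C_H(z)$. Let $i$ be one of the values in question, and choose $x\in H\setminus Z$ with $\dist(x,X)=i$. Consider the pairs $(x',y)$ with $x'\in x^H$ and $y\in C_H(x')\setminus Z$. Since $H\cap Z$ is a proper subgroup of $C_H(x')$, there are at least $|x^H||C_H(x)|/2=|H|/2$ of them. Let $Y_i$ be the set of elements $y$ which occur.

If $y\in Y_i$, then $|\dist(y,X)-i|\le1$, and so $\dist(y,z)\ge3$. Therefore $C_G(y)\cap C_G(z)=Z$, whence $C_H(y)\cap H'\le H\cap Z_0$. As $x^H$ lies in a single coset of $H'$, it follows that $y$ commutes with at most $|H\cap Z_0|$ members of $x^H$. Hence $|Y_i|\ge|H|/(2|H\cap Z_0|)$. Each element of $H$ belongs to at most three of the sets $Y_i$, and the result follows.
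\end{proof}

\begin{lemma}\label{nilpotent}
If $Z(\overline G)\ne1$, then $D\le12|Z_0|+6\le15|Z_0|$.
\end{lemma}

\begin{proof}
Choose $z$ with $1\ne\overline z\in Z(\overline G)$, and apply Lemma~\ref{count} with $H=G$ and $X=\{z\}$. By connectedness, the distances from $z$ form an interval of integers starting at $0$, so none exceeds $6|Z_0|+3$. Also $|Z_0|\ge2$, because $1\ne[z,G]\le Z_0$.
\end{proof}

In the remaining lemmas we assume that $Z(\overline G)=1$, and we set $R=230|Z_0|$. Then $\Gamma(\overline G)$ is connected, as it has $\Gamma^*$ as a spanning subgraph. By the theorem of Morgan and Parker \cite[Theorem 1.1]{MP}, it has diameter at most $10$.

\begin{lemma}\label{radius}
If $X$ is a non-central conjugacy class of $G$, then $\dist(x,X)\le R$ for all $x\in G\setminus Z$.
\end{lemma}

\begin{proof}
If $\overline x$ and $\overline y$ commute, then $[x,y]$ lies in $Z_0$ and its order divides that of $\overline x$. Let $\pi$ be the set of primes which divide both $|Z_0|$ and $|\overline G|$. If $\pi$ is empty, then $\Gamma^*=\Gamma(\overline G)$ and $D\le10$. So assume that $\pi$ is non-empty, and let $\Omega$ be the set of $x\in G$ such that the order of $\overline x$ is a prime in $\pi$.

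Let $r\in\pi$ and let $P$ be a Sylow $r$-subgroup of $G$. As $Z(\overline P)\ne1$, Lemma~\ref{count} shows that $\dist(\,\cdot\,,X)$ takes at most $6|P\cap Z_0|+7\le10|P\cap Z_0|$ values on $P\setminus Z$. This function is constant on the conjugacy classes of $\overline G$, and the sum over $r\in\pi$ of the numbers $|P\cap Z_0|$ is at most their product. Hence it takes at most $10|Z_0|$ values on $\Omega$.

Now let $x\in G\setminus Z$, and join $\overline x$ to $\overline\Omega$ by a path of length at most $10$ in $\Gamma(\overline G)$. Replace each vertex by a power of prime order. We obtain a sequence $\overline{x_0},\overline{x_1},\dots$ in which consecutive terms commute and $\dist(x,x_0)\le1$. Let $j\le10$ be minimal with $x_j\in\Omega$. For $i<j$, the order of $\overline{x_i}$ is coprime to $|Z_0|$, and so $[x_i,x_{i+1}]=1$. Thus $\dist(x,\Omega)\le11$. Consequently $\dist(\,\cdot\,,X)$ takes at most $23\cdot10|Z_0|$ values in all, and these form an interval starting at $0$.
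\end{proof}

As in \cite{MP}, we now look for a set of elements which are close together and whose conjugates we can control.

\begin{lemma}\label{cosets}
Let $X$ be a non-empty subset of $G\setminus Z$, any two members of which are at distance at most $e$. Suppose that $B\le G$ normalizes $XZ$ and has at most $t$ double cosets in $G$. Then $D\le t(e+2R+1)$.
\end{lemma}

\begin{proof}
Form a graph on the conjugates of $XZ$, joining two of them if they contain elements at distance at most $2R+1$. By Lemma~\ref{radius}, every vertex of $\Gamma^*$ is within distance $R$ of some conjugate. Since $\Gamma^*$ is connected, so is the new graph. The group $G$ acts vertex-transitively on it, and $B$ fixes a vertex and has at most $t$ orbits. Its diameter is therefore at most $t-1$, and so $D\le2R+te+(t-1)(2R+1)$.
\end{proof}

Fix a minimal normal subgroup $N/Z$ of $\overline G$. The next lemma uses the same intersection of centralizers as the criteria for diameter $2$ in \cite{GPo,LM}.

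\begin{lemma}\label{small}
If $|x^N|^2<|N:Z|$ for some $x\in N\setminus Z$, then $D\le2R+3$.
\end{lemma}

\begin{proof}
For $y,y'\in x^G$, the subgroup $C_N(y)\cap C_N(y')$ has index at most $|x^N|^2$ in $N$, and so it properly contains $Z$. Apply Lemma~\ref{cosets} with $X=x^G$, $B=G$ and $e=2$.
\end{proof}

\begin{lemma}\label{abelian}
If $N/Z$ is abelian, then $D\le120(4R+1)$.
\end{lemma}

\begin{proof}
Regard $M=N/Z$ as an irreducible $\GF(r)G$-module, where $r$ is a prime. Let $K=C_G(M)$ and let $F$ be the field $\mathrm{End}_G(M)$.

Suppose first that $G/K$ has a cyclic subgroup $B/K$ of index at most $120$. Write $B=\langle g\rangle K$; as $K\ge N>Z$, we may take $g\notin Z$. By Lemma~\ref{radius}, $\dist(g,x)\le R$ for some $x\in N\setminus Z$. Since $K$ fixes $\overline x$, every member of $X=g^B=g^K$ is within distance $R$ of $x$. The result then follows from Lemma~\ref{cosets} with $e=2R$ and $t=120$. So we assume that $G/K$ has no such cyclic subgroup. In particular, $\dim_FM\ge2$.

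The group $N'$ is a central elementary abelian $r$-group. Composing commutation with the homomorphisms $N'\to\GF(r)$ gives $|N'|$ distinct $G$-invariant alternating forms on $M$. By Schur's lemma, the number of $G$-invariant $\GF(r)$-bilinear forms on $M$ is $1$ or $|F|$. Hence $|N'|\le|F|$. As $|x^N|\le|N'|$ for all $x\in N$, Lemma~\ref{small} applies unless $\dim_FM=2$ and $|N'|=|F|$. We assume that these equalities hold, so that every invariant form is alternating.

If $\omega$ is an invariant form and $\alpha\in F$, then $(u,v)\mapsto\omega(\alpha u,v)$ is also invariant. Thus $\omega(\alpha u,u)=0$ for all $u$. It follows that the preimage in $N$ of each $1$-dimensional $F$-subspace is abelian. It also follows, by polarizing, that $\omega(\alpha u,v)=\omega(u,\alpha v)$. So, after choosing an $F$-basis, we have $\omega(u,v)=\mu(\det(u,v))$ for some additive map $\mu:F\to\GF(r)$. Take $\omega\ne0$. Invariance gives $\mu(\alpha(\det g-1))=0$ for all $\alpha\in F$ and $g\in G$, and therefore $G/K\le\mathrm{SL}_2(F)$.

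By Dickson's theorem \cite[II.8.27]{Hu}, a subgroup of $\mathrm{PSL}_2(F)$ is cyclic, is dihedral, has order at most $60$, has a non-trivial normal $r$-subgroup, or is isomorphic to $\mathrm{PSL}_2(r^a)$ or $\mathrm{PGL}_2(r^a)$ for some $a$. For the image of $G/K$, the first three possibilities are excluded by our assumption on cyclic subgroups, and the fourth by the irreducibility of $M$. Hence $G/K$ acts $2$-transitively on its Sylow $r$-subgroups. Let $U$ be one of these and let $B/K$ be its normalizer. Then $C_M(U)$ is a $B$-invariant $F$-subspace of dimension $1$. Lemma~\ref{cosets} applies to the preimage $X$ of $C_M(U)\setminus\{0\}$, with $e=1$ and $t=2$.
\end{proof}

\begin{lemma}\label{nonabelian}
There is an absolute constant $C_1$ such that, if $N/Z$ is non-abelian, then $D\le C_1R$.
\end{lemma}

\begin{proof}
Write $N/Z=T_1\times\dots\times T_j$ with the $T_i$ simple, and let $N_i$ be the preimage of $T_i$. For $i\ne i'$ and $y\in N_{i'}$, the map $\overline x\mapsto[x,y]$ is a homomorphism $T_i\to Z$, and so is trivial. Hence, if $j\ge2$, then Lemma~\ref{cosets} applies with $X=\bigcup_i(N_i\setminus Z)$, $B=G$ and $e=2$.

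Assume that $T=N/Z$ is simple. Taking $X=\{x\}$ with $x\in N\setminus Z$, and $B$ the stabilizer of $\overline x$, we get $D\le|T|(2R+1)$. We may therefore disregard any fixed finite list of simple groups. By the classification and the known Schur multipliers \cite[Sections 5.2 and 6.1]{GLS}, we may assume that either $T=\mathrm{Alt}(l)$ with $l$ large, and the multiplier has order $2$, or $T$ is of Lie type in characteristic $r$, and the multiplier has order coprime to $r$. Put $r=3$ in the first case. The group $N'\cap Z$ is isomorphic to a quotient of the multiplier, so its order is coprime to $r$. Thus, if $x,y\in N$ and $\overline x$ is an $r$-element which commutes with $\overline y$, then $[x,y]=1$. In particular, $|x^N|=|\overline x^{\,T}|$ for such $x$.

If $T=\mathrm{Alt}(l)$, then a $3$-cycle has fewer than $l^3$ conjugates, and Lemma~\ref{small} applies for large $l$.

Suppose that $T$ is classical, with natural module of dimension $l\ge35$ over a field of order $Q$. A Sylow $r$-subgroup of $T$ has order at least $Q^{l(l-2)/4}>Q^{8l}$. A long root element is represented by a matrix $u$ such that $u-1$ has rank at most $2$, and there are at most $Q^{4l}$ such matrices. So Lemma~\ref{small} applies again.

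In the remaining cases $T$ has bounded Lie rank, so the order $w$ of the Weyl group of its $BN$-pair is bounded. Let $U$ be a Sylow $r$-subgroup of $T$, let $B$ be the stabilizer of $U$ in $G$, and let $X$ be the preimage of $Z(U)\setminus\{1\}$. The members of $X$ commute with one another. By the Bruhat decomposition, $N_T(U)$ has $w$ orbits on the Sylow $r$-subgroups of $T$, so $B$ has at most $w$ double cosets in $G$. Lemma~\ref{cosets} gives $D\le w(2R+2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{upper}]
Lemmas~\ref{nilpotent}, \ref{abelian} and \ref{nonabelian} show that $D\le C|Z_0|$ for an absolute constant $C$, and that $C=15$ suffices when $Z(\overline G)\ne1$. Multiplying by \eqref{trivial} gives $D^2\le C|Z_0||G:Z|\le C|G|$.
\end{proof}

We close by noting that we have not tried to optimize the constants. The value of $c_p$ which comes from Lemma~\ref{connect} is extremely small, so the groups $H_m$ remain far smaller than ours when the required diameter is modest.

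\end{document}
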